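\documentclass[twocolumn,aps,prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\nf}{n_F}
\newcommand{\nb}{n_B}
\newcommand{\gE}{\gamma_E}
\newcommand{\Gs}{\varGamma_{\rm CS}}
\newcommand{\Slash}[1]{\ooalign{\hfil/\hfil\crcr$#1$}}

\begin{document}

\title{Electrical Conductivity of Light Quarks in Strong Magnetic Fields\\ at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the longitudinal conductivity of a weakly coupled quark-gluon plasma in a magnetic field $B$ when the quark mass $m_f$ is small compared with the collision rates. In this regime the current is limited by the conversion of chirality at the point where the two branches of the lowest Landau level cross, a process that needs no gluon. As long as sphalerons are negligible, each flavor contributes $e^2q_f^2N_c|eq_fB|T/(\pi^3m_f^2)$. This value is independent of the QCD coupling and holds for any fixed $eB/T^2$, with all Landau levels included. It is parametrically smaller, by a factor of order $\as\ln(1/\as)$, than the leading-log result obtained from 1-to-2 scatterings. For $eB\gg T^2$ we also compute the complete $O(\as)$ correction, including the constant term. The 1-to-2 scatterings first appear in this correction, where their infrared enhancement cancels against virtual terms. We include sphalerons for any number of flavors and discuss implications for heavy-ion collisions.
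\end{abstract}

\maketitle

\section{Introduction}

Noncentral heavy-ion collisions produce a quark-gluon plasma (QGP) together with a very strong magnetic field. The electrical conductivity of the plasma governs how the two evolve together. Its component $\sigma^{33}$ along the field is also tied to the chiral anomaly: a parallel electric field creates axial charge, and this charge carries a current until it relaxes~\cite{FKW,SonSpivak}.

Hattori and Satow~\cite{HS} computed $\sigma^{33}$ in the lowest Landau level (LLL) approximation from the 1-to-2 process $g\leftrightarrow q\bar q$. For a quark mass $m_f$ below the gluon screening mass $M$, their leading-log result is
\begin{align}
\label{eq:HS}
\sigma^{33}_{1\leftrightarrow2}=e^2\sum_f q_f^2N_c\frac{b_f}{2\pi}\,
\frac{4T}{g^2C_Fm_f^2\ln(T/M)},
\end{align}
where $b_f\equiv|eq_fB|$ and $C_F\equiv(N_c^2-1)/(2N_c)$. Hattori, Li, Satow and Yee~\cite{HLSY} obtained the complete leading order for $m_f\gg M$. Fukushima and Hidaka~\cite{FH} included the higher Landau levels in the kinetic equation. They noted that the physical conductivity still diverges in the massless limit, and computed the part that remains finite. Ghosh and Shovkovy~\cite{GS} evaluated the Kubo formula with level-dependent damping rates due to 1-to-2 processes.

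The physical $u$ and $d$ quarks, however, have $m_f\ll\as T$. Reference~\cite{HLSY} recognized that chirality can then be lost through the region of small longitudinal momentum, where the kinetic description fails. It estimated an axial relaxation rate of order $\as^2m_f$ and left the problem open.

In this paper we compute the conductivity in the limit of light quarks. We avoid the kinetic description of the soft quarks by expressing the $m_f^{-2}$ term of $\sigma^{33}$ through a correlator of the massless theory. This correlator is nonzero already for free quarks, and in a strong field it is dominated by distances of order $1/T$. The relaxation rate in a strong field is $\pi m_f^2/(2T)$, and Eq.~(\ref{eq:HS}) is replaced by Eqs.~(\ref{eq:main})--(\ref{eq:Z}). These give the leading order for any $b_f/T^2$ and the next-to-leading order for $b_f\gg T^2$.

The method has several precedents. The relaxation of an almost conserved charge is known to be given by a correlator of the operator that breaks the symmetry~\cite{BL}. This is the memory-function approach, which Giamarchi applied to a gap-opening perturbation in one dimension~\cite{Giamarchi}; see also Ref.~\cite{RA}. For the fermion mass at $B=0$, the free contribution vanishes and the rate starts at order $g^2m_f^2/T$~\cite{HouLin,BCRS}. An enhancement by a magnetic field was seen in holography~\cite{GuoLin}. Sphaleron damping with several flavors was studied in Ref.~\cite{dBS}. What we add is the evaluation of the correlator in magnetized QCD through two loops, and the conductivity that follows from it.

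The paper is arranged as follows. Section~\ref{sec:formalism} relates the conductivity to the axial relaxation, which is evaluated at one loop in Sec.~\ref{sec:oneloop}. The results are stated in Sec.~\ref{sec:results}, and the two-loop correction is derived in Sec.~\ref{sec:twoloop}. Section~\ref{sec:hic} discusses heavy-ion collisions, and Sec.~\ref{sec:summary} concludes. The four Appendices treat the chirality-conserving collisions, the virtual higher Landau levels, the two-loop integral, and the relation to the Boltzmann equation.

Before starting, we specify the scales. The plasma is chirally symmetric, has zero chemical potentials, and is weakly coupled. The field points along $z$, and we work at lowest order in $e$ with $eB$ fixed. The mass is the smallest scale, $m_f\ll m_*$, where $m_*$ is set by collision rates and is estimated in Sec.~\ref{sec:range}. The leading order requires nothing else. For the two-loop correction we assume, as in Ref.~\cite{HS},
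\begin{align}
\label{eq:hierarchy}
M\ll T\ll\sqrt{b_f},\qquad M^2\equiv\frac{g^2}{4\pi^2}\sum_fb_f .
\end{align}

\section{Electrical conductivity from axial charge relaxation}
\label{sec:formalism}

\subsection{Slow variables}

We split the Hamiltonian into that of massless QCD in the magnetic field, $H_0$, and the mass term:
\begin{align}
H=H_0+\sum_fm_f\int d^3x\,(S_f+S_f^\dagger),\quad
S_f\equiv\psi^\dagger_{Rf}\psi_{Lf}.
\end{align}
Apart from topological transitions, $H_0$ conserves the axial charge $N^5_f=N_{Rf}-N_{Lf}$ of each flavor. The operator $S_f$ raises $N_f^5$ by two.

We make the usual assumption of hydrodynamics, that collisions relax everything except the conserved charges. This deserves a check here, because the 1-to-2 rate vanishes for massless LLL quarks. Appendix~\ref{app:coll} shows that the process $qg\to qg$ survives at $m_f=0$. It has a rate of order $\as^2T$ and brings each chirality to a Fermi distribution.

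The magnetic field is invariant under parity, and under charge conjugation combined with a rotation by $\pi$ about the $x$ axis. Both $j^3$ and $N_f^5$ are odd under the first operation and even under the second. The energy is even under the first, while the longitudinal momentum and the vector charges are odd under the second. The $N^5_f$ are therefore the only slow variables that couple to $j^3$.

Let $\mu_f$ be the chemical potential conjugate to $N_f^5$, and $n^5_f$ its density. In a homogeneous electric field $E$ along $z$, the linearized equations are
\begin{align}
\label{eq:hydro}
\partial_tn^5_f&=a_fE-\sum_{f'}K_{ff'}\mu_{f'},\\
\label{eq:cme}
j^3&=\sum_fa_f\mu_f+\sigma_{\rm reg}E,
\end{align}
where
\begin{align}
a_f=\frac{N_ce^2q_f^2B}{2\pi^2}.
\end{align}
The source in Eq.~(\ref{eq:hydro}) is the anomaly, and the first term in Eq.~(\ref{eq:cme}) is the chiral magnetic current~\cite{FKW,SonSurowka}. Their common coefficient has no $O(\as)$ correction. The term $\sigma_{\rm reg}$ comes from the fast modes and is finite at $m_f=0$. The stationary solution gives
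\begin{align}
\label{eq:sigmaK}
\sigma^{33}=\sum_{f,f'}a_f(K^{-1})_{ff'}a_{f'}+\sigma_{\rm reg}.
\end{align}
We drop $\sigma_{\rm reg}$ from now on. Note that the axial susceptibility does not enter Eq.~(\ref{eq:sigmaK}).

\subsection{Relaxation matrix}

Consider the ensemble $\exp[-\beta(H_0-\sum_f\mu_fN_f^5)]$ with $\beta=1/T$. To second order in $m_f$ and to all orders in $g$, the golden rule gives the rates per volume at which $N_f^5$ is raised and lowered:
\begin{align}
\begin{split}
w_+&=m_f^2\int d^4x\,\langle S_f^\dagger(x)S_f(0)\rangle,\\
w_-&=m_f^2\int d^4x\,\langle S_f(x)S_f^\dagger(0)\rangle .
\end{split}
\end{align}
The KMS condition implies $w_-=e^{2\beta\mu_f}w_+$. To first order in $\mu_f$, the mass term therefore contributes $2(w_+-w_-)=-\kappa_f\mu_f$ to $\partial_tn_f^5$, with
\begin{align}
\label{eq:kubo}
\kappa_f=\frac{4m_f^2}{T}W_f,\qquad
W_f\equiv\int d^4x\,\langle S_f^\dagger(x)S_f(0)\rangle .
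\end{align}
The correlator $W_f$ is taken in the massless theory at $\mu_f=0$. Terms that mix two flavors vanish by the chiral symmetries of $H_0$, up to exponentially small instanton effects.

A unit change of the Chern-Simons number changes every $N_f^5$ by two. Let $\Gs$ be the diffusion rate of this number, so that $w_\pm=\Gs/2$ in equilibrium. The same detailed-balance argument~\cite{MMS} then adds $2\Gs/T$ to every entry of the matrix:
\begin{align}
\label{eq:K}
K_{ff'}=\kappa_f\delta_{ff'}+\frac{2\Gs}{T}.
\end{align}
Processes that need both a mass insertion and a topological transition carry both small factors and are neglected. We treat $\Gs$ as an input. At weak coupling it is at most of order $\as^5T^4$, up to a logarithm~\cite{HLSY}.

\subsection{Range of quark masses}
\label{sec:range}

Equation~(\ref{eq:kubo}) is the leading term for $m_f\to0$ at fixed $g$, $T$ and $B$. Let us estimate how small the mass must be for $b_f\gtrsim T^2$, ignoring logarithms.

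First, the axial relaxation rate, of order $m_f^2/T$, must be below the equilibration rate $\as^2T$. This requires $m_f\ll\as T$.

Second, the states that change chirality must stay in equilibrium with the others. We will see that they lie in a window of longitudinal momenta around zero, whose width is the quark damping rate $\gamma\sim\as T$~\cite{HLSY}. A state in the window is converted at a rate $m_f^2/\gamma$. Collisions refill the window at a rate between the hard scattering rate $\as^2T$ and the total rate $\gamma$. The conversion is the slower process if $m_f\ll m_*$, with
\begin{align}
\label{eq:mstar}
\as^{3/2}T\lesssim m_*\lesssim\as T .
\end{align}
These are power-counting estimates. They locate the boundary of the regime and do not affect any coefficient computed below.

\section{One-loop analysis}
\label{sec:oneloop}

We now evaluate $W_f$ for free quarks, keeping all Landau levels. The flavor index is omitted when it is not needed.

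\subsection{Density of zero modes}

The one-particle Hamiltonians of $\psi_R$ and $\psi_L$ are $h$ and $-h$, where $h=\boldsymbol\sigma\cdot(\mathbf p-eq\mathbf A)$. The eigenvalues of $h$ are $\lambda={\rm sgn}(qB)\,k$ in the LLL and $\lambda=\pm\sqrt{k^2+2nb}$ for $n\ge1$, with $k$ the longitudinal momentum. Their density per volume, including color, is
\begin{align}
\label{eq:dos}
\rho(\lambda)=\frac{N_cb}{4\pi^2}\left[1+2\sum_{n\ge1}
\frac{|\lambda|\,\theta(\lambda^2-2nb)}{\sqrt{\lambda^2-2nb}}\right].
\end{align}

Expand both fields in the eigenfunctions of $h$. The operator $\int d^3x\,S$ is diagonal in this basis: it turns a left-handed state of energy $-\lambda$ into a right-handed state of energy $\lambda$. Wick's theorem gives
\begin{align}
\begin{split}
W^{(0)}&=\int d\lambda\,\rho(\lambda)\,2\pi\delta(2\lambda)\,
\nf(-\lambda)[1-\nf(\lambda)]\\
&=\frac{\pi}{4}\rho(0),
\end{split}
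\end{align}
where $\nf$ is the Fermi distribution. Hence
\begin{align}
\label{eq:kappa0}
\kappa^{(0)}=\frac{\pi m^2}{T}\rho(0)=\frac{N_c\,b\,m^2}{4\pi T}.
\end{align}
The relaxation measures the density of zero modes, in analogy with the Banks-Casher relation~\cite{BC}. At $B=0$ one has $\rho\propto\lambda^2$, which explains why there is no free contribution in that case~\cite{BCRS}. At $B\ne0$ only the LLL contributes, even if many levels are thermally occupied.

\subsection{Absence of pinch enhancement}
\label{sec:pinch}

In the current correlator, pinch singularities promote all ladder diagrams to the leading order. We must check that this does not happen for $W$.

Let $u=t-z$ and $v=t+z$. Since $W$ is an integral over all times, we may shift $t\to t-i\beta/2$. The Wightman function of a right mover becomes
\begin{align}
\int\frac{dk}{2\pi}\frac{e^{-iku}}{2\cosh(k/2T)}=\frac{w(u)}{2},\quad
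w(u)\equiv\frac{T}{\cosh\pi Tu},
\end{align}
and that of a left mover becomes $w(v)/2$. The LLL contribution is then
\begin{align}
\label{eq:position}
W^{(0)}=\frac{N_cb}{16\pi}\int du\,dv\,w(u)w(v).
\end{align}
Since $\int du\,w(u)=1$, this reproduces Eq.~(\ref{eq:kappa0}).

The integrand decays exponentially for $|t|,|z|\gg1/T$, because $S$ creates two excitations that move apart. A damping rate $\gamma\ll T$ has no time to act, and no factor $1/\gamma$ can arise. Hydrodynamic modes cannot produce a long-time tail either, since $S$ carries axial charge and the conserved densities do not.

In a level $n\ge1$ there are right- and left-handed states of equal momentum and energy, and their propagators can pinch. These states have opposite eigenvalues of $h$, so $S$ has no matrix element between them at tree level. The matrix element induced by a gluon is $O(g^2)$. Their coherence is destroyed at a rate $O(g^2T)$ by transitions to the LLL, which has no degenerate partner. The contribution to $W$ is thus of relative order $g^4/g^2=g^2$. For $b\gg T^2$ it is also exponentially small.

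Equation~(\ref{eq:kappa0}) is therefore the complete leading order at any fixed $b/T^2$. Toward weak fields, it dominates the zero-field value $\kappa\sim g^2m^2T$~\cite{HouLin,BCRS} as long as $b\gg g^2T^2$.

\section{Results}
\label{sec:results}

Inverting Eq.~(\ref{eq:K}) in Eq.~(\ref{eq:sigmaK}), we obtain the conductivity of light quarks:
\begin{align}
\label{eq:main}
\sigma^{33}&=\sum_f\frac{a_f^2}{\kappa_f}
-\frac{\bigl(\sum_fa_f/\kappa_f\bigr)^2}{T/(2\Gs)+\sum_f1/\kappa_f},\\
\label{eq:kappa}
\kappa_f&=\frac{N_c\,b_f\,m_f^2(\bar\mu)}{4\pi T}\,Z_f .
\end{align}
Here $m_f(\bar\mu)$ is the $\overline{\rm MS}$ mass, and $Z_f=1$ at leading order for any fixed $b_f/T^2$. In the strong-field regime (\ref{eq:hierarchy}), Sec.~\ref{sec:twoloop} shows that
\begin{align}
\label{eq:Z}
Z_f=1+\frac{\as C_F}{2\pi}\left[L_f^2+3\ln\frac{\bar\mu^2}{\varLambda_f^2}+C-\frac{\pi M}{2T}\right],
\end{align}
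where
\begin{align}
\label{eq:Ldef}
L_f\equiv\ln\frac{2e^{\gE}b_f}{\pi^2T^2},\qquad
\varLambda_f^2\equiv2e^{-\gE}b_f,
\end{align}
$\gE$ is Euler's constant, and $C\simeq4.48$ is defined in Eq.~(\ref{eq:C}). Up to logarithms, the terms omitted from $Z_f$ are of order $\as^2$, $\as T^2/b_f$ and $\as M^3/T^3$.

Equation~(\ref{eq:main}) has two limits in which $\Gs$ drops out. For $\Gs\ll b_fm_f^2$,
\begin{align}
\label{eq:nosph}
\sigma^{33}=e^2\sum_fq_f^2N_c\frac{b_f}{2\pi}\,\frac{2T}{\pi^2m_f^2Z_f}.
\end{align}
At weak coupling this condition is compatible with $m_f\ll m_*$. For $\Gs\gg b_fm_f^2$ and two light flavors, Eq.~(\ref{eq:main}) becomes $(a_u-a_d)^2/(\kappa_u+\kappa_d)$. With $N_c=3$, $q_u=2/3$ and $q_d=-1/3$, this is
\begin{align}
\label{eq:sph}
\sigma^{33}=\frac{e^2\,|eB|\,T}{\pi^3\,(2m_u^2Z_u+m_d^2Z_d)}.
\end{align}

We make several remarks.
\begin{enumerate}
\item The leading order does not contain $g$. Collisions are needed to maintain the Fermi distributions, but their rate does not limit the current. Compared with Eq.~(\ref{eq:HS}),
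\begin{align}
\frac{\sigma^{33}}{\sigma^{33}_{1\leftrightarrow2}}=\frac{2\as C_F}{\pi}\ln\frac{T}{M}
\end{align}
at leading order without sphalerons. Equation~(\ref{eq:HS}) thus overestimates the conductivity of light quarks parametrically. Its derivation requires the 1-to-2 rate $\as m_f^2/T$ to exceed the chirality-conserving rate $\as^2T$, that is, $m_f\gtrsim gT$ up to logarithms.

\item In a strong field the axial susceptibility is $\chi_f=N_cb_f/(2\pi^2)$. The mass then relaxes the axial charge at the leading-order rate
\begin{align}
\label{eq:rate}
\frac{1}{\tau_f}=\frac{\kappa_f}{\chi_f}=\frac{\pi m_f^2}{2T}.
\end{align}
This is quadratic in the mass, unlike the estimate of Ref.~\cite{HLSY}.

\item The coefficient can be checked with the Landau-Zener formula. A weak force $F\gg m_f^2$ drags $F/(2\pi)$ states through $k=0$ per unit time and length of each LLL channel. Each changes chirality with probability $\pi m_f^2/F$. The two occupations at $k=0$ differ by $\mu_f/(2T)$, and each conversion changes $N^5_f$ by two. The product is $m_f^2\mu_f/(2T)$. Multiplying by the channel density $N_cb_f/(2\pi)$ gives $\kappa_f^{(0)}\mu_f$.

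\item At leading order the conductivity is linear in $|B|$, also for $b_f\lesssim T^2$. The factor $B^2$ from the anomaly is divided by $\kappa_f\propto|B|$.

\item Sphalerons remove the $m_f^{-2}$ divergence only if all light flavors have the same $q_f^2$. In QCD the electric field also pumps $N_u^5-N_d^5$, which sphalerons conserve. A heavier flavor has a much larger $\kappa_f$ and drops out of Eq.~(\ref{eq:main}).

\item The $\bar\mu$ dependence of Eq.~(\ref{eq:Z}) cancels that of the mass, since $d\ln m_f^2/d\ln\bar\mu^2=-3\as C_F/(2\pi)$. For $\bar\mu=\varLambda_f$ the correction lowers the conductivity. The double logarithm is that of the mass shift in a strong field~\cite{Jancovici}, with $T$ as the infrared cutoff. The hierarchy (\ref{eq:hierarchy}) implies $L_f\lesssim\ln(1/\as)$, so the expansion remains controlled.
\end{enumerate}

\section{Two-loop correction}
\label{sec:twoloop}

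\subsection{Separation of the Landau levels}

At order $g^2$ the quark loop contains one gluon, either as a self-energy or as an exchange between the two lines. A single gluon cannot connect two separate loops, because $S$ is a color singlet.

The Wightman function is a sum over the cuts of these diagrams. At zero frequency, a cut through a level $n\ge1$ is suppressed by $e^{-\sqrt{2b}/T}$. Also, $S$ at zero momentum does not change $n$. Only two classes remain:
\begin{enumerate}
\item[(i)] diagrams in which all quark lines are in the LLL;
\item[(ii)] diagrams in which an uncut self-energy or vertex subdiagram contains a level $n\ge1$.
\end{enumerate}

The subdiagram in class (ii) can be expanded in the external momenta. Its momentum dependence and its thermal part are suppressed by $T^2/b$. What remains is a vacuum renormalization of the LLL field and of the vertex $S$. The vertex at zero momentum transfer is the mass derivative of the self-energy, so the net effect is $m\to m(\bar\mu)(1+\delta)$. Appendix~\ref{app:match} gives
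\begin{align}
\label{eq:delta}
\delta=\frac{\as C_F}{4\pi}\left[3\ln\frac{\bar\mu^2}{\varLambda^2}+\frac32-\frac{\pi^2}{3}+2I_1\right],
\end{align}
with the number $I_1$ defined in Eq.~(\ref{eq:I1}).

\subsection{Lowest Landau level}

We compute class (i) in imaginary time. LLL quarks couple only to $A_3$ and $A_4$. Each gluon vertex carries a form factor $e^{-q_\perp^2/4b}$ and a translation of the guiding center. The two translations cancel, since they commute with $S$ at zero momentum. The color factor is $N_cC_F$ in every diagram.

The problem is thus that of a massless two-dimensional fermion in an Abelian field, with coupling $g^2C_F$. The field propagator is $D(q)(\delta_{\mu\nu}-q_\mu q_\nu/q^2)$ plus terms proportional to $q_\mu q_\nu$, where $q=(q_3,q_4)$ and
\begin{align}
D(q)=\int\frac{d^2q_\perp}{(2\pi)^2}\frac{e^{-q_\perp^2/2b}}{q^2+q_\perp^2+M^2}.
\end{align}
We have resummed the LLL quark loop, which gives this polarization the mass $M$~\cite{HS,FHYY}. The gluon loop is smaller by $T^2/b$.

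The two-dimensional problem is solved as in the Schwinger model~\cite{Schwinger,SW}. Write $A_4=\partial_4\eta+\partial_3\phi$ and $A_3=\partial_3\eta-\partial_4\phi$. Then
\begin{align}
A_4\pm iA_3=(\partial_4\pm i\partial_3)(\eta\mp i\phi),
\end{align}
and the propagators of the two chiralities are
\begin{align}
G_\pm(x,y)=e^{g(i\eta\pm\phi)(x)}\,G^{(0)}_\pm(x-y)\,e^{-g(i\eta\pm\phi)(y)} .
\end{align}
The product $G_+(x,0)G_-(0,x)$ equals its free value times $e^{2g[\phi(x)-\phi(0)]}$. The field $\eta$ has dropped out, so the result does not depend on the gauge. Averaging to second order multiplies the free correlator by
\begin{align}
\label{eq:factor}
1+4g^2C_F[\varDelta(0)-\varDelta(x)],
\end{align}
where $\varDelta(q)=D(q)/q^2$ is the propagator of $\phi$. With $s=q_\perp^2+M^2$, and dropping a factor $e^{M^2/2b}=1+O(\as)$,
\begin{align}
\label{eq:spectral}
\varDelta(q)=\frac{1}{4\pi}\int_{M^2}^\infty\frac{ds}{s}\,e^{-s/2b}
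\left[\frac{1}{q^2}-\frac{1}{q^2+s}\right].
\end{align}

Each term in Eq.~(\ref{eq:spectral}) is a free scalar propagator $D_s$ in two dimensions, with mass squared $s$ or zero. Continuing to the complex time $t-i\beta/2$ gives
\begin{align}
D_s(0)-D_s(x)=\int\frac{dk}{4\pi\omega}\,
\frac{\cosh(\beta\omega/2)-\cos(pu+lv)}{\sinh(\beta\omega/2)},
\end{align}
where $\omega=\sqrt{k^2+s}$, $p=(\omega+k)/2$ and $l=(\omega-k)/2$. These variables satisfy $4pl=s$ and $dk/\omega=dp/p$.

By Eq.~(\ref{eq:position}), we must average Eq.~(\ref{eq:factor}) with the weight $w(u)w(v)$. We denote this average by a bar. With $X=p/2T$ and $Y=l/2T$, the cosine averages to $1/(\cosh X\cosh Y)$, and so
\begin{align}
\overline{D_s(0)-D_s(x)}&=\frac{1}{4\pi}\int\frac{dp}{p}\,F(X,Y),\\
\label{eq:F}
F(X,Y)&=\frac{\cosh(X+Y)-\dfrac{1}{\cosh X\cosh Y}}{\sinh(X+Y)}.
\end{align}
The addition formulas bring $F$ to the form
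\begin{align}
\label{eq:F2}
\begin{split}
F&=\tanh X+\tanh Y\\
&\quad-\tanh X\tanh Y\coth(X+Y).
\end{split}
\end{align}

The massless term consists of the two branches $Y=0$ and $X=0$, and equals $(2/4\pi)\int(dp/p)\tanh X$. When a common cutoff on $|k|$ is taken to infinity, it cancels the first two terms of Eq.~(\ref{eq:F2}) exactly. Using $(ds/s)(dp/p)=(dX/X)(dY/Y)$, we find that class (i) changes $W$ by the relative amount $(\as C_F/\pi)\,\mathcal N$, where
\begin{align}
\label{eq:N}
\begin{split}
\mathcal N&=\int_{XY>(M/4T)^2}\frac{dX\,dY}{XY}\,e^{-8T^2XY/b}\\
&\quad\times\tanh X\tanh Y\coth(X+Y)
\end{split}
\end{align}
and $X,Y>0$. This integral converges even at $M=0$. The $O(\as)$ correction is therefore infrared finite.

\subsection{Sum of the two classes}

Appendix~\ref{app:integral} evaluates Eq.~(\ref{eq:N}) in the regime (\ref{eq:hierarchy}):
\begin{align}
\label{eq:Nasy}
\mathcal N=\frac{L^2}{2}+\frac{\pi^2}{3}-2\ln^22-2\gamma_1-\gE^2+I_2-\frac{\pi M}{4T}.
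\end{align}
Here $\gamma_1\simeq-0.0728$ is the first Stieltjes constant, and $I_2$ is defined in Eq.~(\ref{eq:I2}). The full correction is $Z=1+2\delta+(\as C_F/\pi)\mathcal N$. This is Eq.~(\ref{eq:Z}), with
\begin{align}
\label{eq:C}
\begin{split}
C&=\frac32+\frac{\pi^2}{3}-4\ln^22-4\gamma_1-2\gE^2+2I_1+2I_2\\
&\simeq4.48 .
\end{split}
\end{align}

The term linear in $M$ has an independent check. A static, slowly varying $A_4$ acts as an imaginary chemical potential. It multiplies $\nf(0)[1-\nf(0)]$ by $1/\cos^2(gA_4/2T)\simeq1+g^2A_4^2/4T^2$. The soft part of $\langle A_4^2\rangle$ is $-TM/(4\pi)$ per color. This gives $\delta Z=-\as C_FM/(4T)$, in agreement with Eq.~(\ref{eq:Z}). A second check, against the 1-to-2 collision integral, is given in Appendix~\ref{app:boltzmann}.

\section{Implications for heavy-ion collisions}
\label{sec:hic}

\subsection{Size of the conductivity}

For comparison we take the two-flavor parameters of Ref.~\cite{HS}: $\as=0.3$, $m_u=3$~MeV, $m_d=5$~MeV, $eB=(443~{\rm MeV})^2$ and $M=140$~MeV. We set $T=300$~MeV. The masses are well below $\as^{3/2}T\simeq50$~MeV. The coupling is not small and $b_f$ is comparable to $T^2$, so we use $Z_f=1$ and regard the numbers as illustrative:
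\begin{align}
\frac{\sigma^{33}}{e^2T}\simeq
\begin{cases}
3.4\times10^3&\text{from Eq.~(\ref{eq:HS})},\\
6.5\times10^2&\text{from Eq.~(\ref{eq:nosph})},\\
1.5\times10^2&\text{from Eq.~(\ref{eq:sph})}.
\end{cases}
\end{align}

The crossover between the last two lines lies at $\Gs\sim\kappa_fT/2\simeq2\times10^{-5}\,T^4$. The zero-field estimate $\Gs\sim30\as^4T^4\simeq0.2\,T^4$~\cite{MT} is four orders of magnitude larger. Unless the field suppresses sphalerons by such a factor, Eq.~(\ref{eq:sph}) is the relevant limit. It lies about twenty times below Eq.~(\ref{eq:HS}).

\subsection{Time needed to reach the stationary current}

With fast sphalerons, $\mu_u=-\mu_d$, and Eq.~(\ref{eq:hydro}) reduces to one equation for $N_u^5-N_d^5$. After a constant electric field is switched on, the anomalous current is
\begin{align}
j^3(t)=\sigma^{33}E\,(1-e^{-t/\tau}),\qquad
\tau=\frac{\chi_u+\chi_d}{\kappa_u+\kappa_d}.
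\end{align}
The LLL susceptibilities give $\tau=6T/[\pi(2m_u^2+m_d^2)]\simeq3\times10^3$~fm$/c$, and the higher levels only increase this value. It far exceeds the lifetime of the plasma. Simulations should therefore evolve this axial charge with Eqs.~(\ref{eq:hydro}) and (\ref{eq:cme}), rather than insert the DC conductivity into Ohm's law.

\section{Summary and concluding remarks}
\label{sec:summary}

We have computed the longitudinal conductivity of the QGP in a magnetic field in the limit of light quarks. The mass converts chirality at the crossing of the two LLL branches, and chirality-conserving collisions keep this point supplied with quarks. The resulting conductivity is proportional to $|eB|T/m_f^2$, with a coefficient that is independent of the coupling and of $eB/T^2$. In a strong field we obtained the complete $O(\as)$ correction, of which the 1-to-2 scatterings form one part.

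Three questions remain. We have only estimated the boundary $m_*$, and we have not solved the window $m_*\lesssim m_f\lesssim gT$, where the chirality-conserving collisions affect the leading order. The $O(\as)$ correction at $eB\sim T^2$ requires real transitions between Landau levels. Finally, the sphaleron rate in a strong field is needed between the limits (\ref{eq:nosph}) and (\ref{eq:sph}).

\appendix

\section{Chirality-conserving collisions}
\label{app:coll}

Consider a massless LLL quark moving along $n^\mu=(1,0,0,1)$. Its energy $p$ runs over the whole real axis, with antiquarks described as holes. It scatters a thermal gluon from momentum $k$ to $k'$. The transfer $q=k'-k$ obeys $n\cdot q=0$, so $q^2=-q_\perp^2$ and $n\cdot k=n\cdot k'$.

The quark current is $2\sqrt{|pp'|}\,n^\mu$. If the polarizations are chosen with $n\cdot\epsilon=n\cdot\epsilon'=0$, the two Compton-like diagrams vanish. For $q_\perp\sim T$, the diagram with the three-gluon vertex gives, up to a phase,
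\begin{align}
\mathcal M=4g^2f^{abc}t^c\sqrt{|pp'|}\;
\frac{(n\cdot k)\;\boldsymbol\epsilon_\perp\cdot\boldsymbol\epsilon_\perp'^*}{q_\perp^2}.
\end{align}
This is nonzero at $m_f=0$. The energy transfer
\begin{align}
p-p'=\frac{k_\perp'^2-k_\perp^2}{2\,n\cdot k}
\end{align}
takes all real values.

Write $\delta f=\beta\nf(1-\nf)\varphi(p)$. The gluons stay in equilibrium, because the LLL kinetic equation is invariant under charge conjugation and the electric perturbation is odd~\cite{HLSY}. The entropy production then has the form
\begin{align}
\int dp\,dp'\,R(p,p')\,[\varphi(p)-\varphi(p')]^2,
\end{align}
where $R>0$ is the thermal average of $|\mathcal M|^2$ over the available phase space. It vanishes only for constant $\varphi$, and further processes add nonnegative terms. Each chirality of each flavor thus relaxes to a Fermi distribution with its own chemical potential. For hard momenta the only scale is $T$, so the rate is of order $\as^2T$.

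\section{Virtual higher Landau levels}
\label{app:match}

We need the vacuum self-energy of an LLL quark, $\varSigma=i\Slash p\,\varSigma_1+m\varSigma_2$. The shift $\delta$ is the $n\ge1$ part of $\varSigma_2-\varSigma_1$ at $p=m=0$. We use the Euclidean Feynman gauge with $2-2\epsilon$ longitudinal dimensions, and units in which $2b=1$.

A longitudinal vertex preserves the spin and reaches level $n$ with probability $P_n=e^{-q_\perp^2}q_\perp^{2n}/n!$. A transverse vertex flips the spin and does so with probability $P_{n-1}$, where $P_{-1}=0$. Contracting the Dirac matrices gives
\begin{align}
\varSigma=g^2C_F\sum_n\int_{k,q_\perp}
\frac{m\,U_n+i\Slash k\,V_n}{(k^2+n+m^2)[(p-k)^2+q_\perp^2]},
\end{align}
with $U_n=(2-2\epsilon)P_n+2P_{n-1}$ and $V_n=2P_{n-1}-2\epsilon P_n$.

Introduce proper times $s$ and $t$ for the quark and the gluon, and set $\zeta=s+t$, $\xi=s/\zeta$ and $a=1-e^{-s}$. The sum over levels is $\sum_nP_ne^{-ns}=e^{-aq_\perp^2}$. The $q_\perp$ integral then gives $1/[4\pi(t+a)]$, and the $k$ integral replaces $\Slash k$ by $(1-\xi)\Slash p$. The $n=0$ term is obtained by setting $e^{-s}=0$. Subtracting it, we find the unrenormalized shift $(\as C_F/4\pi)\,\mathcal I$, with
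\begin{align}
\label{eq:Iint}
\begin{split}
\mathcal I&=(4\pi\bar\mu^2)^\epsilon\int_0^\infty\frac{ds\,dt}{\zeta^{1-\epsilon}}
\biggl\{\frac{2\xi e^{-s}}{t+a}\\
&\quad+2(1-\epsilon\xi)\left[\frac{1}{t+a}-\frac{1}{t+1}\right]\biggr\}.
\end{split}
\end{align}

We split the integral at $s=s_0\ll1$. For $s<s_0$ we have $t+a\simeq\zeta$, and the term $1/(t+1)$ is negligible. This region contributes
\begin{align}
\begin{split}
&\frac{(4\pi\bar\mu^2s_0)^\epsilon}{\epsilon}\int_0^1d\xi\,\xi^{-\epsilon}(2+2\xi-2\epsilon\xi)\\
&=3\left(\frac1\epsilon+\ln4\pi-\gE\right)+3\ln\frac{\bar\mu^2s_0}{\varLambda^2}+\frac32 ,
\end{split}
\end{align}
where $\varLambda^2=e^{-\gE}$ in our units. The first term is removed by the $\overline{\rm MS}$ mass counterterm.

For $s>s_0$ we set $\epsilon=0$ and integrate over $t$. With $r=s/a$, the result is
\begin{align}
\begin{split}
2\int_{s_0}^\infty ds\biggl\{&\frac{\ln r}{a(r-1)}-\frac{\ln s}{s-1}\\
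&+\frac{e^{-s}}{a}\left[\frac{r\ln r}{(r-1)^2}-\frac{1}{r-1}\right]\biggr\}.
\end{split}
\end{align}
In the first term we use $1/a=dr/ds+re^{-s}/a$. As $s$ runs from $0$ to $\infty$, $r$ runs from $1$ to $\infty$, and $r-s\to0$ exponentially. The part with $dr/ds$ therefore combines with the second term into
\begin{align}
-2\int_0^1ds\,\frac{\ln s}{s-1}=-\frac{\pi^2}{3}.
\end{align}
The remainder is $2\int_{s_0}^\infty ds\,\mathcal H(r)/(e^s-1)$, where
\begin{align}
\mathcal H(r)=\frac{r^2\ln r}{(r-1)^2}-\frac{1}{r-1},\qquad\mathcal H(1)=\frac32 .
\end{align}
It equals $-3\ln s_0+2I_1$, with
\begin{align}
\label{eq:I1}
I_1\equiv\int_0^\infty\frac{ds}{e^s-1}
\left[\mathcal H\!\left(\frac{s}{1-e^{-s}}\right)-\frac32\right]\simeq0.277 .
\end{align}
Adding the two regions gives Eq.~(\ref{eq:delta}).

The integrand can be checked against the known mass shift in QED. For this purpose we restore the $n=0$ term and the on-shell factor $e^{-m^2\zeta\xi^2}$ in Eq.~(\ref{eq:Iint}). In a weak field, the term linear in $b$ is
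\begin{align}
\int_0^1d\xi\int_0^\infty d\zeta\;e^{-m^2\zeta\xi^2}\xi^2(\xi-1)=-\frac{1}{2m^2}.
\end{align}
This is $\delta m=-\alpha b/(4\pi m)$, the energy of Schwinger's anomalous magnetic moment. In a strong field, the $n=0$ term gives $\ln^2(\varLambda^2/m^2)$ plus a constant. Adding Eq.~(\ref{eq:delta}) at $\bar\mu=m$ reproduces the logarithms in Jancovici's result $[\ln(2b/m^2)-\gE-3/2]^2+{\rm const}$~\cite{Jancovici}.

\section{Evaluation of the two-loop integral}
\label{app:integral}

We first set $M=0$ in Eq.~(\ref{eq:N}) and write $\coth x=1+2/(e^{2x}-1)$. In the second part the factor $e^{-8T^2XY/b}$ can be dropped, with an error $O(T^2/b)$. This part is
\begin{align}
\label{eq:I2}
I_2\equiv\int_0^\infty\frac{dX\,dY}{XY}\,\frac{2\tanh X\tanh Y}{e^{2(X+Y)}-1}\simeq0.719 .
\end{align}

The first part factorizes under a Mellin transform. For $0<{\rm Re}\,\nu<1$ it equals
\begin{align}
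\label{eq:mellin}
\int\frac{d\nu}{2\pi i}\,\Gamma(\nu)\left(\frac{b}{8T^2}\right)^\nu\mathcal T(\nu)^2,
\end{align}
where
\begin{align}
\mathcal T(\nu)=\int_0^\infty dX\,\frac{\tanh X}{X^{1+\nu}}
=\frac{(2^{1+\nu}-1)\,\zeta(1+\nu)}{\pi^\nu\cos(\pi\nu/2)} .
\end{align}
Here $\zeta$ is the Riemann zeta function. The last equality follows from $\tanh X=\sum_{n\ge0}2X/[X^2+\pi^2(n+\frac12)^2]$.

For $b\gg T^2$ we move the contour to the left. The triple pole at $\nu=0$ gives the result up to $O(T^2/b)$. Its residue follows from the expansions through order $\nu^2$,
\begin{align}
\ln[\nu\Gamma(\nu)]&=-\gE\nu+\frac{\pi^2}{12}\nu^2,\\
\begin{split}
\ln[\nu\mathcal T(\nu)]&=\nu\ln\frac{4e^{\gE}}{\pi}\\
&\quad+\left(\frac{\pi^2}{8}-\ln^22-\gamma_1-\frac{\gE^2}{2}\right)\nu^2 .
\end{split}
\end{align}
The terms linear in $\nu$ add up to $\nu L$, with $L$ given in Eq.~(\ref{eq:Ldef}). The residue is therefore
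\begin{align}
\frac{L^2}{2}+\frac{\pi^2}{3}-2\ln^22-2\gamma_1-\gE^2 .
\end{align}

Finally, we subtract the region $XY<y^2$, where $y=M/4T$. There the integrand of Eq.~(\ref{eq:N}) is $1/(X+Y)+O(\min\{X,Y\})$. With $X=\varrho e^\theta$ and $Y=\varrho e^{-\theta}$, the region contributes
\begin{align}
\int_0^yd\varrho\int_{-\infty}^\infty\frac{d\theta}{\cosh\theta}+O(y^3)=\pi y+O(y^3).
\end{align}
This completes the derivation of Eq.~(\ref{eq:Nasy}).

\section{Relation to the linearized Boltzmann equation}
\label{app:boltzmann}

For $\delta f=\beta\nf(1-\nf)\varphi$, the 1-to-2 collision integral is given by Eq.~(3.29) of Ref.~\cite{HLSY}:
\begin{align}
\begin{split}
\mathcal C(p)&=\frac{\as C_Fm^2}{T}\int\frac{dp'}{\epsilon_p\epsilon_{p'}}\,
\nf(\epsilon_p)\nf(\epsilon_{p'})\\
&\quad\times[1+\nb(\epsilon_p+\epsilon_{p'})]\,[\varphi(p')-\varphi(p)],
\end{split}
\end{align}
where $\epsilon_p=\sqrt{p^2+m^2}$ and $\nb$ is the Bose distribution. An axial chemical potential corresponds to $\varphi(p)=\mu\,{\rm sgn}\,p$. The axial density of quarks and antiquarks is $(N_cb/\pi)\int(dp/2\pi)\,{\rm sgn}(p)\,\delta f$. For small $m$, the collision integral thus contributes
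\begin{align}
\label{eq:real}
\frac{\kappa_{1\leftrightarrow2}}{\kappa^{(0)}}
=\frac{8\as C_F}{\pi}\int\frac{dp\,dl}{p\,l}\,\nf(p)\nf(l)[1+\nb(p+l)],
\end{align}
with $p,l>0$. The gluon mass imposes the threshold $4pl>M^2$.

Now use the identity
\begin{align}
8\nf(p)\nf(l)[1+\nb(p+l)]=\frac{1}{\sinh(X+Y)\cosh X\cosh Y}.
\end{align}
It shows that Eq.~(\ref{eq:real}) is exactly the contribution of the second term of Eq.~(\ref{eq:F}) at $s>0$. Our two-loop result therefore contains the process of Refs.~\cite{HS,HLSY} with the correct normalization.

Taken alone, Eq.~(\ref{eq:real}) is dominated by $p\sim l\sim M$ and equals $4\as C_FT/M$ for $M\ll T$. The remaining terms of Sec.~\ref{sec:twoloop} are the virtual corrections to the conversion at $k=0$, which the Boltzmann equation does not contain. They cancel this enhancement and leave the infrared-finite integral (\ref{eq:N}).

\end{document}
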